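\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Reachability Hypothesis}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\VC}{\textsc{Vertex Cover}~[$k$]}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{.9\textwidth}{#1\\ \textit{Input:} #2\\ \textit{Question:} #3}}\end{center}}

\title{The Limits of Many Passes\\ for Streaming Vertex Cover and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory a graph streaming algorithm can save by making any polynomial number of passes. A vertex cover of size $k$ can be found in one pass with $O(k^2\log n)$ bits, or in $2^k$ passes with $O(k\log n)$ bits. Whether $\poly(k)$ passes suffice for the smaller memory bound is an open problem going back to Chitnis and Cormode. We give a conditional negative answer with the optimal exponent. An algorithm with polynomially many passes and $\Ot(k^{2-\varepsilon})$ bits would yield branching programs for directed reachability of polynomial length and space $n^{1-\Omega(\varepsilon)}$. With $O(k\log n)$ bits, the space would be $\Ot(n^{4/5})$. The best known space bound for reachability has stood at $n/2^{\Theta(\sqrt{\log n})}$ since 1992. Unless it can be improved by a polynomial factor, no polynomial number of passes saves a polynomial factor of memory for \textsc{Vertex Cover}. This holds for randomized algorithms in the Adjacency List model and on graphs with at most $2k$ vertices. It extends to computing an $H$-free modulator, for every $H$ with at least two vertices.

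We also show that \textsc{Diameter} can be computed in $p\le n$ passes with $\Ot(n^2/p)$ bits, matching the lower bound of Oostveen and van Leeuwen. Polynomially many passes bring the memory down to $n^{1-\Omega(1)}$ if and only if the same is true for directed reachability.
\end{abstract}

\section{Introduction}
A graph streaming algorithm reads the edges of its input one at a time and has room for only a small part of them. When one pass is not enough, it may read the stream again. For some problems, passes can replace nearly all of the memory. For instance, \textsc{Connectivity} needs $\Omega(n/p)$ bits in $p$ passes~\cite{HRR}, but with polynomially many passes $O(\log n)$ bits suffice: run Reingold's algorithm~\cite{Reingold} and spend a pass on each access to the graph. For most other problems, we do not know how far such an exchange can go.

In parameterized streaming~\cite{FK,CCHM}, the main test case is \VC. One pass and $O(k^2\log n)$ bits suffice for this problem~\cite{CCHM}. Chitnis and Cormode~\cite{CC} reduced the memory to $O(k\log n)$ bits, the size of a solution, at the price of $2^k$ passes, and asked whether so many passes are needed. Oostveen and van Leeuwen~\cite{OvL} showed that a known vertex cover makes \textsc{Diameter} and \textsc{Connectivity} solvable in small memory, while most other modulators do not. They also computed a kernel on $2k$ vertices in $\poly(k)$ passes and $O(k\log n)$ bits. They proposed it as a step towards solving \VC\ within these bounds, which they single out as an important open problem.\footnote{We follow the formulation in the introduction of~\cite{OvL}. Their conclusion allows $\poly(k,\log n)$ bits, which the one-pass algorithm already achieves.}

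The usual lower bound method cannot settle this problem. Communication complexity shows that $p$ passes and $s$ bits must satisfy $ps=\Omega(k^2)$~\cite{ACKP,CC}. The kernel can be written down in $O(k^2)$ bits, so a communication bound says nothing about it once $p\ge k^2$. In fact, an unconditional negative answer would prove $\mathsf{NP}\not\subseteq\mathsf{L}/\poly$: otherwise we could run a logarithmic-space algorithm on the kernel, with one pass for each access. It is also unclear how to use the standard assumptions on running time. The model allows unlimited computation~\cite{CC}, and already $O(k\log n)$ bits are enough to run through all candidate solutions.

In this paper, we derive a negative answer from a classical barrier on \emph{simultaneous} time and space. The barrier concerns \textsc{Reachability}, the problem of deciding whether a directed graph has a path from one given vertex to another. Breadth-first search (BFS) solves it in polynomial time and near-linear space. Barnes, Buss, Ruzzo and Schieber~\cite{BBRS} reduced the space to $n/2^{\Theta(\sqrt{\log n})}$ in 1992. Whether polynomial time and space $n^{1-\varepsilon}$ can be achieved together has been open ever since~\cite{Wigderson,Chmel}.

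We consider the Edge Arrival (EA) model, in which the edges come in an arbitrary order, and the Adjacency List (AL) model, in which the complete list of neighbours of each vertex comes consecutively. Our algorithms work in the EA model, and our lower bounds hold even in the AL model.

\paragraph{Our Contributions}
Our main result is the following unconditional reduction. It is stated for branching programs, the standard non-uniform model for time--space trade-offs~\cite{BC}.

\begin{theorem}\label{thm:main}
Let $1\le\alpha<2$. Suppose that \VC\ on graphs with at most $2k$ vertices has a randomized AL algorithm with $\poly(k)$ passes and $\Ot(k^\alpha)$ bits of memory. Then \textsc{Reachability} on all $n$-vertex digraphs has deterministic branching programs of polynomial length and space
\[
\Ot\bigl(n^{4\alpha/(2+3\alpha)}\bigr).
\]
\end{theorem}

The exponent is $4/5$ for $\alpha=1$, and it is below $1$ for every $\alpha<2$. We name the assumption that no such improvement exists.

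\begin{hypothesis}
There is no $\varepsilon>0$ for which \textsc{Reachability} has deterministic branching programs of polynomial length and space $O(n^{1-\varepsilon})$.
\end{hypothesis}

In streaming terms, the hypothesis says that no algorithm decides \textsc{Reachability} with $O(n^{1-\varepsilon})$ bits and polynomially many passes. As it allows unlimited computation, it is at least as strong as its counterpart for Turing machines. Edmonds, Poon and Achlioptas~\cite{EPA} proved the corresponding statement for node-named jumping automata (NNJAGs). These also have non-uniform transitions, but their access to the graph is restricted. They can implement the algorithm of~\cite{BBRS}, and in space $O(n^{1-\varepsilon})$ they need time $n^{\Omega(\log n)}$.

\begin{theorem}\label{thm:vc}
Assume the Reachability Hypothesis. For all constants $\varepsilon,c>0$, there is no randomized AL algorithm for \VC\ with $O(n^c)$ passes and $O(k^{2-\varepsilon}\log^c n)$ bits of memory, even on graphs with $n\le 2k$.
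\end{theorem}

So the exponent of the one-pass algorithm is optimal for every polynomial number of passes, and this is so on graphs as small as the kernel of~\cite{OvL}. The result does not depend on reachability alone. An algorithm as in Theorem~\ref{thm:main} would give polynomial length and strongly sublinear space for \emph{every} problem whose certificates can be checked very quickly (Theorem~\ref{thm:cert}), so any one hard problem of this kind is enough.

The idea is that about $\sqrt M$ vertices can store a table of $M$ bits in their adjacency matrix, and an independent set can read an entry by selecting a row and a column. A short path in a sparse digraph can be verified with few such look-ups. Asking for one is therefore a \textsc{Vertex Cover} instance on little more than $\sqrt n$ vertices, and an algorithm with subquadratic memory solves this instance in space much smaller than $n$. We complete the argument by reducing general reachability to short paths in sparse digraphs.

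The lower bound carries over to the modulators studied in~\cite{OvL}, and it has a tight analogue for hypergraphs.

\begin{theorem}\label{thm:ext}
Assume the Reachability Hypothesis, and let $\varepsilon>0$. No randomized algorithm with $\poly(n)$ passes solves
\begin{enumerate}
\item \textsc{$H$-free Deletion}~[$k$] with $\Ot(k^{2-\varepsilon})$ bits, for any fixed $H$ with at least two vertices;
\item \textsc{Distance to $\ell$ Cliques}~[$k$] with $\Ot(k^{2-\varepsilon})$ bits, for any fixed $\ell\ge1$;
\item \textsc{$r$-Hitting Set}~[$k$] with $\Ot(k^{r-\varepsilon})$ bits, for any fixed $r\ge2$.
\end{enumerate}
\end{theorem}

The last exponent matches the one-pass kernel of Fafianie and Kratsch~\cite{FK}. For \VC\ itself, a simple branching algorithm interpolates between the two known algorithms. In particular, for every fixed $\varepsilon>0$ it needs only $O((1+\varepsilon)^k)$ passes with $O(k\log n)$ bits.

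\begin{theorem}\label{thm:vcupper}
For every integer $d\ge2$, \VC\ has a deterministic EA algorithm with at most $(k+1)(ed)^{k/d}$ passes and $O(dk\log n)$ bits of memory.
\end{theorem}

Finally, we turn to \textsc{Diameter}, for which Oostveen and van Leeuwen~\cite{OvL} proved that $p$ passes require $\Omega(n^2/p)$ bits.

\begin{theorem}\label{thm:diam}
\begin{enumerate}
\item For every $1\le p\le n$, \textsc{Diameter} has a randomized EA algorithm with $p$ passes and $O((n^2/p)\log^2 n)$ bits of memory.
\item \textsc{Diameter} has a randomized AL algorithm with $\poly(n)$ passes and $O(n^{1-\varepsilon})$ bits for some $\varepsilon>0$ if and only if the Reachability Hypothesis fails.
\end{enumerate}
\end{theorem}

Under the hypothesis, this determines the memory exponent of both problems for every polynomial number of passes. With $n^c$ passes, it is $\max\{2-c,1\}$ for \textsc{Diameter} as a function of $n$. For \VC\ it is $2$ as a function of $k$, whatever $c$ is.

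\paragraph{Related work}
Unconditional multi-pass lower bounds are known for reachability and distances~\cite{GO}, and bounds of $n^{\Omega(1)}$ passes in near-linear memory are known for weighted minimum $s$-$t$ cut~\cite{ACK} and degeneracy~\cite{AGLMM}, among other problems. They come from communication complexity and do not apply once the product of passes and memory exceeds the input size. With near-linear memory, reachability and single-source shortest paths can be solved in $n^{1/3+o(1)}$ passes~\cite{HLMT}, and the diameter can be approximated within a factor of nearly $3/2$ in $\Ot(\sqrt n)$ passes~\cite{CFHT}.

The exponents in Theorems~\ref{thm:vc} and~\ref{thm:ext}(3) are those of the kernel lower bounds of Dell and van Melkebeek~\cite{DvM}. Their bounds concern polynomial-time preprocessing, so they do not apply in our model. Time--space assumptions related to reachability have been used by Pilipczuk and Wrochna~\cite{PW} for algorithms on graph decompositions. Yamakami's Linear Space Hypothesis~\cite{Yamakami} is the Turing machine version of our hypothesis for digraphs of bounded degree. Lemma~\ref{lem:degree} is what lets us start from arbitrary digraphs.

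Several of our ingredients are known. Lemma~\ref{lem:hops} is the outer loop of~\cite{BBRS}. The graph in Lemma~\ref{lem:split} is a conflict graph in the style of Feige et al.~\cite{FGLSS}, and it stores each table between two cliques, as in the communication lower bound of~\cite{ACKP}. The reduction to \textsc{$H$-free Deletion} follows Lewis and Yannakakis~\cite{LY}. The algorithm for \textsc{Diameter} combines pipelined BFS from distributed computing~\cite{HW,PRT} with the sampling of Ullman and Yannakakis~\cite{UY}. To our knowledge, the connection between the memory needed for \textsc{Vertex Cover} and the time--space trade-off for reachability is new.

\section{Preliminaries}\label{sec:prelims}
Graphs are simple and unweighted, and they are undirected unless we call them digraphs. The vertex set is $[n]=\{1,\dots,n\}$, and $n$ is known to the algorithm. We write $d(u,v)$ for the distance from $u$ to $v$, which may be infinite, and $d(U,v)=\min_{u\in U}d(u,v)$. The set of out-neighbours of vertices in $F$ is $N^+(F)$. The notation $\Ot$ hides polylogarithmic factors in the input size.

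\problembox{\VC}{A graph $G$ and an integer $k$.}{Is there a set of at most $k$ vertices that meets every edge?}
\problembox{\textsc{Reachability}}{A digraph $G$ and vertices $u_0,v_0$.}{Is there a directed path from $u_0$ to $v_0$?}

\textsc{$r$-Hitting Set}~[$k$] is the first problem for hypergraphs with edges of size at most $r$, which arrive one at a time. \textsc{$H$-free Deletion}~[$k$] asks whether we can delete at most $k$ vertices so that no induced copy of $H$ remains. \textsc{Distance to $\ell$ Cliques}~[$k$] asks whether we can delete at most $k$ vertices so that a disjoint union of at most $\ell$ cliques remains. \textsc{Diameter} asks for $\max_{u,v}d(u,v)$.

The memory of a streaming algorithm is measured between items of the stream. Its computation is unrestricted and may depend arbitrarily on $n$ and $k$. A randomized algorithm errs with probability at most $1/3$, and its random bits are free. The algorithms of Section~\ref{sec:upper} do not need this freedom: they are uniform, and their working space is within the stated bounds.

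A \emph{branching program}, or \emph{program}, of length $T$ and space $S$ is a layered acyclic digraph with layers $0,\dots,T$ of at most $2^S$ nodes each, and a start node in layer $0$. Each node outside the last layer \emph{probes} one input bit and has one arc to the next layer for each answer. The nodes of the last layer carry outputs. Graphs are given by their adjacency matrices.

We describe a program as an algorithm that keeps $S$ bits, makes at most $T$ probes, and computes freely in between. If each probe of a program is answered by running a second program, then the lengths multiply and the spaces add, apart from counters of logarithmic size.

One pass can answer one probe. Hence a program of length $T$ and space $S$ is also an EA algorithm with $T$ passes and $S+O(\log(nT))$ bits. The converse holds even for randomized algorithms, by Adleman's argument~\cite{Adleman}.

\begin{proposition}\label{prop:sim}
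Suppose that a decision problem on $N$-vertex graphs, possibly with a promise, has a randomized AL algorithm with $p$ passes and $s$ bits. Then it has a deterministic program of length $p\cdot\poly(N)$ and space $s+O(\log(pN))$. The same holds for streams of hyperedges of size at most a constant $r$.
\end{proposition}
\begin{proof}
Fix the random bits of the algorithm. To simulate a pass, probe all pairs $(u,v)$ in lexicographic order and hand the edges that are present to the algorithm. This is an AL stream. For hypergraphs, probe all sets of at most $r$ vertices instead.

Let $M=\poly(N)$ be the number of input bits. Perform $18M+1$ runs with independent random bits, one after the other in the same memory, and take the majority. By Hoeffding's inequality, the error on any valid input is below $e^{-M}$. There are at most $2^M$ inputs, so some choice of the random bits is correct for all valid ones. We build this choice into the program.
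\end{proof}

The order of the probes can be built in along with the random bits. So all lower bounds in this paper also hold for streams in uniformly random order.

\section{Upper Bounds for Vertex Cover and Diameter}\label{sec:upper}
Table~\ref{tab:upper} lists the algorithms of this section.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Problem & Passes & Memory (bits) & Model & Theorem\\ \hline
\VC & $(k+1)(ed)^{k/d}$ & $O(dk\log n)$ & EA & \ref{thm:vcupper}\\ \hline
\textsc{Diameter} & $p\le n$ & $O((n^2/p)\log^2 n)$ & EA & \ref{thm:diam}(1)\\ \hline
\end{tabular}
\caption{Upper bounds. Neither depends on a hypothesis.}\label{tab:upper}
\end{table}

For \VC, we use the classical rule of branching on a vertex of high degree, and we stop as soon as the remaining graph fits in memory.

\begin{proof}[Proof of Theorem~\ref{thm:vcupper}]
A node of the search tree holds a list $X$ of at most $k$ chosen vertices, which is empty at the root. At each node we make one pass and store the first $(d-1)k+1$ edges of $G-X$.

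If there are fewer edges, we have stored all of them, and we test by brute force whether $k-|X|$ vertices cover them. Otherwise, if the stored graph has maximum degree at most $d-1$, then $k$ vertices cannot cover it, and we reject the node. In the remaining case, we find a vertex $v$ and a set $W$ of $d$ of its neighbours in $G-X$. Every vertex cover contains $v$ or all of $W$. We create one child by appending $v$ to $X$ and one by appending $W$, omitting a child if its list is longer than $k$.

We traverse the tree depth-first. The stack holds at most $k$ pairs $(v,W)$, and the stored edges are discarded when we leave a node. This takes $O(dk\log n)$ bits. A node is determined by $|X|$ and by the positions in $X$ at which a set $W$ starts. There are at most $k/d$ such positions, so the number of nodes is at most
\[
(k+1)\sum_{i\le k/d}\binom ki\;\le\;(k+1)\,d^{k/d}\Bigl(1+\frac1d\Bigr)^k\;\le\;(k+1)(ed)^{k/d}.\qedhere
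\]
\end{proof}

For \textsc{Diameter}, we treat small and large diameters separately. In an undirected graph, a BFS only has to remember its last two layers. We run all $n$ searches with delays that keep these layers small in total.

\begin{lemma}\label{lem:small}
Let $G$ be a connected graph with a spanning tree in memory, and let $1\le h\le n$. With $5h$ passes and $O((n^2/h)\log n)$ bits, we can compute the diameter of $G$ or correctly report that it exceeds $3h$.
\end{lemma}
\begin{proof}
Walk around the spanning tree, and let $\pos(u)<2n$ be the step at which $u$ is first visited. Then $d(u,v)\le|\pos(u)-\pos(v)|$. Write $\pos(u)=h\,g(u)+\rho(u)$ with $0\le\rho(u)<h$, and define
\[
P_t=\{(u,w): 2\rho(u)+d(u,w)=t\}.
\]
If $u\ne v$ and $g(u)=g(v)$, then for every $w$,
\[
|2\rho(u)-2\rho(v)|\ge 2d(u,v)>|d(u,w)-d(v,w)|.
\]
So $(u,w)$ and $(v,w)$ do not lie in the same set $P_t$. It follows that $|P_t|\le n\lceil 2n/h\rceil$.

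We know $P_{-1}=\emptyset$ and $P_0$. Given $P_{t-1}$ and $P_t$, we compute $P_{t+1}$ in one pass. Start with the pairs $(u,u)$ with $2\rho(u)=t+1$. For each edge $ww'$, in both directions, and each $(u,w)\in P_t$, add $(u,w')$ unless it lies in $P_{t-1}\cup P_t$. This is correct because $d(u,w)$ and $d(u,w')$ differ by at most one. We keep only three sets at a time, the number of pairs found, and the largest distance found.

If $P_0,\dots,P_{5h}$ contain all $n^2$ pairs, we know the diameter. Otherwise some pair has $2\rho(u)+d(u,w)>5h$, and so $d(u,w)>3h$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $G$ be a connected graph of diameter $D>3h$. With $h$ passes and $O((n^2/h)\log^2n)$ bits, we can compute $D$ with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
Sample $\lceil 4(n/h)\ln n\rceil$ \emph{landmarks} independently and uniformly from the vertices. In $h$ passes, run a BFS of depth $h$ from all landmarks at once. Let $G^*$ be the weighted graph that joins each landmark $x$ to each vertex $y$ with $1\le d(x,y)\le h$ by an edge of length $d(x,y)$. We store $G^*$ and output its diameter. Its distances $d^*$ satisfy $d^*\ge d$.

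Fix a shortest path for each ordered pair of vertices. A given set of $h$ vertices contains no landmark with probability at most $n^{-4}$. So with probability at least $1-1/n$, every $h$ consecutive vertices on every fixed path include a landmark. Assume that this happens.

If $d(u,v)\ge h$, then the landmarks cut the fixed path into pieces that are edges of $G^*$, so $d^*(u,v)=d(u,v)$. In particular, $d^*(x,y)=d(x,y)$ for all $y$ whenever $x$ is a landmark. Now let $d(u,v)<h$. Some vertex has distance at least $D/2>h$ from $u$, so there is a landmark $x$ with $d(u,x)<h$. Then $d^*(u,v)\le d(u,x)+d(x,v)<3h<D$. Hence $G^*$ has diameter $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}(1)]
For $p\le6$, store the adjacency matrix. Otherwise let $h=\lfloor(p-1)/6\rfloor\ge p/12$. Compute a spanning forest in one pass with $O(n\log n)$ bits, and output $\infty$ if it is not a tree. Then apply Lemma~\ref{lem:small}, followed by Lemma~\ref{lem:large} if the diameter exceeds $3h$. This uses at most $6h+1\le p$ passes.
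\end{proof}

\section{Lower Bounds for Vertex Cover}\label{sec:vc}
Table~\ref{tab:lower} lists our lower bounds. The proof of Theorem~\ref{thm:main} has three steps: we lower the degree of the digraph, we shorten the paths to be found, and we express the search for a short path as a small instance of \textsc{Vertex Cover}. An integer $\lambda$ with $1\le\lambda\le n$ will bound both the degree and the path length.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Memory ruled out & Theorem\\ \hline
\VC, even with $n\le2k$ & $\Ot(k^{2-\varepsilon})$ & \ref{thm:vc}\\ \hline
\textsc{$H$-free Deletion}~[$k$], $|V(H)|\ge2$ & $\Ot(k^{2-\varepsilon})$ & \ref{thm:ext}(1)\\ \hline
\textsc{Distance to $\ell$ Cliques}~[$k$] & $\Ot(k^{2-\varepsilon})$ & \ref{thm:ext}(2)\\ \hline
\textsc{$r$-Hitting Set}~[$k$] & $\Ot(k^{r-\varepsilon})$ & \ref{thm:ext}(3)\\ \hline
\textsc{Diameter} & $O(n^{1-\varepsilon})$ & \ref{thm:diam}(2)\\ \hline
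\end{tabular}
\caption{Lower bounds under the Reachability Hypothesis. Each holds for every $\varepsilon>0$ and every polynomial number of passes.}\label{tab:lower}
\end{table}

The first step is needed because a dense digraph has $n^2$ bits, and its table would take about $n$ vertices to store. We use that a single reachable vertex of high degree certifies many other vertices as reachable.

\begin{lemma}\label{lem:degree}
\textsc{Reachability} on an $n$-vertex digraph $G$ can be decided with $O((n/\lambda)\log n)$ bits, $\poly(n)$ probes, and $\poly(n)$ calls to \textsc{Reachability} on spanning subgraphs of $G$ of out-degree at most $\lambda$. During a call, the $i$-th out-neighbour of any vertex in the subgraph can be computed with $\poly(n)$ probes to $G$ and $O(\log n)$ additional bits.
\end{lemma}
\begin{proof}
We store a set $F$ of vertices that are reachable from $u_0$, starting with $F=\emptyset$. Let $C=\{u_0\}\cup N^+(F)$. We do not store $C$, as membership in $C$ can be tested with $|F|$ probes. Call a vertex \emph{heavy} if it has more than $\lambda$ out-neighbours outside $C$. Let $G_F$ consist of the arcs $(x,y)$ of $G$ such that $x$ is not heavy and $y\notin C$. This digraph has out-degree at most $\lambda$, and we can list the out-neighbours of a vertex by scanning all vertices with a few counters.

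Let $R$ be the set of vertices that can be reached from $C$ in $G_F$, including $C$ itself. Membership in $R$ can be tested with at most $n$ calls. Every vertex of $R$ is reachable from $u_0$ in $G$.

If $R$ contains a heavy vertex, we add one such vertex to $F$ and repeat. This enlarges $C$ by more than $\lambda$ vertices, so it happens at most $n/\lambda$ times.

Now suppose that $R$ contains no heavy vertex. Let $(x,y)$ be an arc of $G$ with $x\in R$. Either $y\in C$, or $(x,y)$ is an arc of $G_F$, and in both cases $y\in R$. As $u_0\in R$, the set $R$ consists of exactly the vertices reachable from $u_0$ in $G$. We accept if and only if $v_0\in R$.
\end{proof}

A \emph{short query} asks whether $d(u,v)\le j$, for vertices $u,v$ and an integer $1\le j\le\lambda$. The second step is due to Barnes et al. We include a proof because we need exact distances in Section~\ref{sec:diam}.

\begin{lemma}[\cite{BBRS}]\label{lem:hops}
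In an $n$-vertex digraph, $d(u_0,v_0)$ can be computed with $O((n/\lambda)\log n)$ bits and $\poly(n)$ short queries.
\end{lemma}
\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $u_0$. The sets $L_o\cup L_{o+\lambda}\cup L_{o+2\lambda}\cup\cdots$ for the offsets $o\in[\lambda]$ are disjoint, so one of them has at most $n/\lambda$ vertices. We try each offset, and we abandon it as soon as we find more than $n/\lambda$ vertices in its set.

Short queries give $L_o$. Suppose that we have stored $U=\{u_0\}\cup L_o\cup L_{o+\lambda}\cup\dots\cup L_i$, with the distance of each vertex from $u_0$. If $d(u_0,y)<i$, then a shortest path to $y$ visits $U$ fewer than $\lambda$ steps before its end, so $d(U,y)<\lambda$. If $d(u_0,y)\ge i$, then $d(U,y)=d(u_0,y)-i$: the triangle inequality gives one direction, and a shortest path, if there is one, passes through $L_i$. Hence $L_{i+\lambda}=\{y:d(U,y)=\lambda\}$, which we find by short queries.

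We stop when a level is empty. At that point, a shortest path to any reachable vertex visits $U$ fewer than $\lambda$ steps before its end. So $d(u_0,v_0)$ is the minimum of $d(u_0,x)+d(x,v_0)$ over all $x\in U$ with $d(x,v_0)\le\lambda$, and it is infinite if there is no such $x$.
\end{proof}

For the third step, a \emph{table system} consists of Boolean variables and $q\geq 1$ constraints. Each constraint has a \emph{scope} of distinct variables and a truth table that lists which assignments to the scope it accepts. The \emph{arity} is the largest size of a scope. The system is satisfiable if some assignment to all variables is accepted by every constraint.

\begin{lemma}\label{lem:system}
A short query $(u,v,j)$ in an $n$-vertex digraph of out-degree at most $\lambda$ is equivalent to the satisfiability of a table system with $O(\lambda\log n)$ constraints and arity $\log_2(n\lambda)+O(1)$. The scopes depend only on $n$, $\lambda$ and $j$. Each table entry is determined by $u$, $v$ and at most one request for the $i$-th out-neighbour of a vertex.
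\end{lemma}
\begin{proof}
Name the vertices by strings of $w=\lceil\log_2n\rceil$ bits, and read strings of $w'=\lceil\log_2(\lambda+1)\rceil$ bits as integers. Let $\nxt(x,i)$ be the $i$-th out-neighbour of $x$ if $x$ names a vertex and $1\le i\le\deg^+(x)$. In all other cases, including $i=0$, let $\nxt(x,i)=x$.

The variables are the bits of $x_0,\dots,x_j\in\{0,1\}^w$ and of $i_1,\dots,i_j\in\{0,1\}^{w'}$. Two constraints require $x_0=u$ and $x_j=v$. For every $t\in[j]$ and $h\in[w]$, one constraint requires that
\[
\text{bit $h$ of }x_t\;=\;\text{bit $h$ of }\nxt(x_{t-1},i_t).
\]
Its scope consists of $x_{t-1}$, $i_t$ and a single bit of $x_t$. So there are $jw+2$ constraints, and the arity is $w+w'+1$. In a satisfying assignment, $x_0,\dots,x_j$ is a sequence of vertices from $u$ to $v$ in which each step follows an arc or stays in place. Conversely, every such sequence extends to a satisfying assignment.
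\end{proof}

We now build a graph from a table system with $q$ constraints and arity $b\ge1$, which we call the `Split Table' construction. Let $a=\lceil b/2\rceil$. Pad each scope to exactly $2a$ variables, using new variables that its table ignores, and split it into two halves of size $a$. For each half of each constraint, create a \emph{bag} with one vertex for each of the $2^a$ assignments to that half. Join two vertices if
\begin{enumerate}
\item[(E1)] their assignments give different values to some variable, or
\item[(E2)] they lie in the two bags of one constraint, and its table rejects their combined assignment.
\end{enumerate}
A table with $2^{2a}$ entries thus costs only $2\cdot2^a$ vertices.

\begin{lemma}\label{lem:split}
The `Split Table' graph has $N=2q\cdot2^a=O(q\,2^{b/2})$ vertices. Let $k=N-2q$. Then $N\le2k$, and the graph has a vertex cover of size at most $k$ if and only if the system is satisfiable. Each entry of its adjacency matrix is determined by the scopes and at most one table entry.
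\end{lemma}
\begin{proof}
As $a\ge1$, we have $N\ge4q$ and hence $N\le2k$. The last claim is immediate from (E1) and (E2). A vertex cover of size at most $k$ exists if and only if there is an independent set of size $2q$.

Suppose that the system has a satisfying assignment. From each of the $2q$ bags, select the vertex that agrees with it. Neither rule joins two selected vertices, so they form an independent set.

Conversely, let $I$ be an independent set of size $2q$. Each bag is a clique by (E1), so $I$ has exactly one vertex in each bag. Again by (E1), the assignments in $I$ agree on common variables, and so they combine into a single assignment. By (E2), every constraint accepts it.
\end{proof}

We can now put the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:degree}, and answer each of its calls with Lemma~\ref{lem:hops}. This takes $O((n/\lambda)\log n)$ bits and leaves $\poly(n)$ short queries in digraphs of out-degree at most $\lambda$. By Lemmas~\ref{lem:system} and~\ref{lem:split}, each of them is equivalent to an instance of \VC\ with
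\[
k\le N=O\bigl(\lambda\log n\cdot\sqrt{n\lambda}\bigr)
\]
and $N\le2k$, where $N$ and $k$ depend only on $n$, $\lambda$ and $j$.

By Proposition~\ref{prop:sim}, the assumed algorithm gives a deterministic program for such instances, of length $\poly(n)$ and space $\Ot(N^\alpha)$. We run this program without ever storing the instance. Each of its probes needs at most one table entry, and so at most one out-neighbour in the current subgraph. By Lemma~\ref{lem:degree}, this costs $\poly(n)$ probes to the input digraph and $O(\log n)$ additional bits.

The subroutines are nested to constant depth. So the whole program has polynomial length, and its space is
\[
\Ot\Bigl(\frac n\lambda+\bigl(n^{1/2}\lambda^{3/2}\bigr)^{\alpha}\Bigr).
\]
For $\lambda=\lceil n^{(2-\alpha)/(2+3\alpha)}\rceil$, both terms are $O(n^{4\alpha/(2+3\alpha)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
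We may assume $\varepsilon\le1$. For $n\le2k$, such an algorithm satisfies the premise of Theorem~\ref{thm:main} with $\alpha=2-\varepsilon$. The resulting space is $\Ot(n^{1-\varepsilon/(8-3\varepsilon)})$, which contradicts the hypothesis.
\end{proof}

The length of the program is linear in the number of passes, and $k\le n$ for large $n$. So if the $n^{\Omega(\log n)}$ bound of~\cite{EPA} holds for general programs, then the same proof rules out $k^{o(\log k)}$ passes.

\subsection{Other sources of hardness}
The `Split Table' construction applies to any certificate that can be checked with few look-ups. A \emph{verifier} for a function $f\colon\{0,1\}^M\to\{0,1\}$ is a circuit with three kinds of gates: certificate bits, Boolean gates of fan-in at most two, and look-up gates. A look-up gate receives an address of $\lceil\log_2M\rceil$ bits and returns that bit of the input $z$, or $0$ if the address is out of range. We require that $f(z)=1$ if and only if some certificate makes the circuit output~$1$.

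\begin{theorem}\label{thm:cert}
Under the premise of Theorem~\ref{thm:main}, every function on $M$ bits that has a verifier with $t\le M$ gates has a deterministic program of length $\poly(M)$ and space $\Ot((t\sqrt M)^\alpha)$. The degree of the polynomial does not depend on the function or on $t$.
\end{theorem}
\begin{proof}
Introduce one variable for each gate. For each Boolean or look-up gate, add a constraint that its value is correct given the values of its inputs. Add one more constraint that the output is $1$. This table system is satisfiable if and only if $f(z)=1$. It has at most $t+1$ constraints and arity at most $\log_2M+O(1)$, and each table entry depends on at most one bit of $z$. Lemma~\ref{lem:split} gives an instance on $O(t\sqrt M)$ vertices, to which we apply Proposition~\ref{prop:sim}.
\end{proof}

Thus $O(k\log n)$ bits and $\poly(k)$ passes for \VC\ would give polynomial length and space $M^{1/2+o(1)}$ for all problems with verifiers of size $M^{o(1)}$. An example is deciding whether $c$ of a given list of $O(\log M)$-bit integers sum to zero, for any $c=M^{o(1)}$.

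\subsection{Modulators and hitting sets}
\begin{proof}[Proof of Theorem~\ref{thm:ext}]
For the first two items, we map an instance $(G,k)$ of \textsc{Vertex Cover} on $N$ vertices, with $k<N\le2k$, to an equivalent instance $(G',k)$ on $O(N^2)$ vertices. The vertex set of $G'$ depends only on $N$ and $k$, and each adjacency in $G'$ depends on at most one adjacency in $G$. By Proposition~\ref{prop:sim}, an algorithm for the target problem then gives a program for \VC\ of polynomial length and space $\Ot(k^{2-\varepsilon})$. A program is a streaming algorithm, so this contradicts Theorem~\ref{thm:vc}.

\emph{Item 1.} We may assume that $H$ is connected. If it is not, its complement is, and we complement both $H$ and the constructed graph. For a vertex $c$ of $H$, let $m(c)$ be the size of a largest component of $H-c$, and let $t(c)$ be the number of components of that size. Choose $c$ such that $(m,t)=(m(c),t(c))$ is lexicographically smallest. Let $K$ be a component of $H-c$ of size $m$, and fix $c'\in K$.

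Start with the vertices of $G$ and no edges. Attach to each vertex $u$ a copy of $H-K$ in which $u$ plays the role of $c$. For each edge $uv$ of $G$ with $u<v$, add a copy of $H[K\cup\{c\}]$ in which $u$ plays the role of $c$ and $v$ that of $c'$. All other vertices of these copies are new. For each non-edge, add $m-1$ isolated vertices instead. This is $G'$.

For an edge $uv$ with $u<v$, its copy and the copy attached to $u$ together induce $H$. So an $H$-free deletion set meets their union. Replace each new non-isolated vertex in the deletion set by the vertex that plays the role of $c$ in its copy. The vertices of $G$ in the resulting set form a vertex cover that is no larger.

Conversely, let $X$ be a vertex cover of $G$. Each component of $G'-X$ contains at most one vertex of $G$. A component without one has at most $m<|V(H)|$ vertices. In a component with such a vertex $u$, deleting $u$ leaves pieces of at most $m$ vertices, and at most $t-1$ pieces have exactly $m$ vertices. A copy of $H$ in this component must therefore use $u$. The vertex of $H$ played by $u$ then has a lexicographically smaller pair than $(m,t)$, a contradiction. So $G'-X$ is $H$-free.

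\emph{Item 2.} Let $G'$ be the disjoint union of the complement of $G$ and $\ell-1$ cliques of size $k+1$. Deleting $k$ vertices cannot remove any of these cliques entirely. So a solution must leave a clique in the complement of $G$, that is, an independent set in $G$. Conversely, a vertex cover of $G$ is a solution.

\emph{Item 3.} In the `Split Table' construction, let $a=\lceil b/r\rceil$, pad each scope to $ra$ variables, and split it into $r$ parts, each with its own bag. Keep the edges (E1). In place of (E2), add a hyperedge for each choice of one vertex from each of the $r$ bags of a constraint whose combined assignment is rejected. There are $N=rq\cdot2^a$ vertices. Exactly as in Lemma~\ref{lem:split}, the system is satisfiable if and only if some $rq$ vertices contain no hyperedge, that is, if and only if there is a hitting set of size $k=N-rq$.

For the system of Lemma~\ref{lem:system}, we get $N=\Ot(n^{1/r}\lambda^{1+1/r})$. Let $0<\alpha<r$. An algorithm with $\Ot(k^\alpha)$ bits gives, by the proof of Theorem~\ref{thm:main}, programs for \textsc{Reachability} of polynomial length and space $\Ot(n/\lambda+(n\lambda^{r+1})^{\alpha/r})$. Take $\lambda=\lceil n^\gamma\rceil$ with $0<\gamma<1$ so small that $(1+(r+1)\gamma)\alpha<r$. Then both exponents are below $1$, contrary to the hypothesis.
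\end{proof}

\section{Lower Bounds for Diameter}\label{sec:diam}
For \textsc{Diameter}, the hypothesis is both necessary and sufficient. The usual reduction from reachability to distances uses $n$ copies of the vertex set, which is too many for our purpose. By Lemma~\ref{lem:hops}, about $\lambda$ copies are enough.

Given a digraph $G$ and a short query $(u,v,j)$, we define the `Layers' construction. Create a vertex $(x,i)$ for each vertex $x$ of $G$ and each $0\le i\le j$. Join $(x,i-1)$ to $(y,i)$ if $x=y$ or $(x,y)$ is an arc. Connect a new vertex $z$ to each $(x,i)$ by a separate path of length $j$. Finally, attach a \emph{tail}, a new path of length $2j$, to each of $a=(u,0)$ and $b=(v,j)$. This undirected graph is connected and has $O(n\lambda^2)$ vertices. Each of its adjacencies depends on at most one adjacency in $G$.

\begin{lemma}\label{lem:layers}
The `Layers' graph has diameter $5j$ if and only if $d(u,v)\le j$ in $G$.
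\end{lemma}
\begin{proof}
Every vertex outside the tails has distance at most $j$ from $z$. So two vertices have distance at most $4j$ unless they lie in different tails. The far ends of the tails have distance $4j+d(a,b)$, which is therefore the diameter.

A path from $a$ to $b$ through $z$ has length at least $2j$. Any other path from $a$ to $b$ stays within the layers and has length at least $j$, with equality exactly when it advances one layer in each step. Such a path exists if and only if $d(u,v)\le j$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}(2)]
In both directions, we may assume $\varepsilon<1$, and we let $\lambda=\lceil n^{\varepsilon/2}\rceil$.

Suppose that \textsc{Diameter} has an algorithm with polynomially many passes and $O(n^{1-\varepsilon})$ bits. By Lemma~\ref{lem:layers} and Proposition~\ref{prop:sim}, short queries have programs of polynomial length and space $O((n\lambda^2)^{1-\varepsilon})=O(n^{1-\varepsilon^2})$. By Lemma~\ref{lem:hops}, \textsc{Reachability} has programs of polynomial length and space $\Ot(n^{1-\varepsilon/2}+n^{1-\varepsilon^2})$. So the hypothesis fails.

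Now suppose that \textsc{Reachability} has programs of polynomial length and space $O(n^{1-\varepsilon})$. View the input of \textsc{Diameter} as a symmetric digraph. Keep only the layers of the `Layers' construction, and direct each edge towards the higher layer. A short query is then a \textsc{Reachability} instance on $O(n\lambda)$ vertices. Using Lemma~\ref{lem:hops}, we compute $d(u,v)$ for each pair in turn and keep the maximum. The space is $\Ot(n/\lambda+(n\lambda)^{1-\varepsilon})=\Ot(n^{1-\varepsilon/2})$, and the length is polynomial. This program is a non-uniform streaming algorithm with polynomially many passes.
\end{proof}

\section{Conclusion}
We related the memory needed by streaming algorithms with polynomially many passes to the time--space trade-off for directed reachability. Unless that trade-off can be improved by a polynomial factor, \VC\ needs $k^{2-o(1)}$ bits, and in particular it has no algorithm with $\poly(k)$ passes and $O(k\log n)$ bits. For \textsc{Diameter}, additional passes pay off at the best possible rate until the memory is near-linear, and under the same hypothesis they save no polynomial factor after that. These lower bounds are conditional, and removing the condition for \VC\ would prove $\mathsf{NP}\not\subseteq\mathsf{L}/\poly$.

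We close with four questions.
\begin{itemize}
\item Are $2^{k^{\Omega(1)}}$ passes needed for \VC\ with $O(k\log n)$ bits? Reachability has quasi-polynomial programs of small space, so such a bound needs a harder source problem, for instance one from Theorem~\ref{thm:cert}.
\item Does a superlinear memory bound for \VC\ already follow if \textsc{Reachability} needs space $n^\delta$ in polynomial length for just some $\delta>0$?
\item Which approximation ratios for \textsc{Vertex Cover} can be reached with $\Ot(k)$ bits and $\poly(k)$ passes?
\item Does the $\Ot(n^2/p)$ bound for \textsc{Diameter} extend to weighted or directed graphs?
\end{itemize}

\end{document}
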